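\documentclass[aps,nofootinbib]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{bm}

\begin{document}

\title{Gravitational waves during inflation at all scales in a 5D large-scale repulsive gravity model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the spectrum of relic gravitational waves on the Schwarzschild-de Sitter leaves of a 5D Ricci-flat model, without neglecting the central mass $m$. For every value of $GmH$ below the Nariai bound, the late-time correlator of the massless graviton is given exactly by two gauge-invariant transfer functions built from Heun functions. It is scale invariant with no tuning of parameters. On cosmological scales the black hole enhances and linearly polarizes the spectrum, by an amount that decays as the sixth power of the distance in units of the gravity-antigravity radius. We find the coefficient explicitly. For a light black hole we obtain a closed form for every multipole and radial wave number, correct through third order in $GmH$. Its linear and cubic terms vanish.
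\end{abstract}

\maketitle

\section{Introduction}

Extra dimensions offer a geometrical origin for the accelerated expansion of the universe. In non-compact Kaluza-Klein (KK) gravity the 5D spacetime is Ricci-flat, and the sources seen in 4D are induced by the embedding \cite{OW}. Madriz Aguilar and Bellini \cite{ga1} studied a solution of this kind whose leaves are Schwarzschild-de Sitter (SdS) spacetimes with mass $m$ and Hubble parameter $H$. On each leaf gravity attracts inside the radius $R_{ga}=(Gm/H^2)^{1/3}$ and repels outside it.

Reyes, Moreno, Madriz Aguilar and Bellini \cite{source} examined the gravitational waves produced during inflation in this model. They wrote perturbation equations intended for all scales, but solved them only after dropping $m$. The resulting spectrum is nearly scale invariant when a separation constant is tuned, and carries no trace of the black hole.

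The effect of the mass has been studied in 4D. Probe scalar fields were treated perturbatively in \cite{PR,CNW,FKR}. The correction linear in $GmH$ to the scalar spectrum vanishes in the late-time calculations of \cite{CNW,FKR}. Recently, Ramakrishnan and Freivogel \cite{RF} obtained a late-time scalar correlator near the Nariai limit by continuing scattering modes across the horizon, an idea that we also use. For gravitons, the closest work is by Firouzjahi, Karami and Rostami \cite{FKR}. They inserted a transverse traceless (TT) ansatz in the SdS metric, worked at first order in $GmH$, and obtained terms linear in the mass. We know of no calculation of the graviton spectrum beyond that order.

In this letter we obtain that spectrum to all orders in the mass. Sect.~II contains the 5D perturbed equations, and Sect.~III their dependence on the extra coordinate. In Sect.~IV we quantize the massless mode and derive the exact spectrum, Eqs.~(\ref{exact})--(\ref{corr}). We then evaluate it on cosmological scales, Eq.~(\ref{far}), and for a light black hole, Eq.~(\ref{light}). Sect.~V contains some final comments.

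\section{The 5D perturbed field equations}

With a mostly plus signature, the metric of \cite{ga1} is
\begin{equation}\label{metric}
dS_5^2=(H\psi)^2g_{\mu\nu}dx^\mu dx^\nu+d\psi^2,\qquad
g=-f\,dT^2+\frac{dR^2}{f}+R^2d\Omega^2,\qquad f=1-\frac{2Gm}{R}-H^2R^2 .
\end{equation}
Our universe is the leaf $\psi=\psi_0=1/H$. We define $M=GmH$ and allow the whole range $0<M<1/\sqrt{27}$ in which there are two horizons. The planar coordinates $(t,r)$ are given by
\begin{equation}\label{planar}
R=ar\Big(1+\frac{Gm}{2ar}\Big)^2,\qquad T=t+H\int\frac{R\,dR}{f\sqrt{1-2Gm/R}},\qquad a=e^{Ht}.
\end{equation}
At late times $HT\to-\ln r+{\rm const}$.

Let $g$ depend on $\psi$, and put ${\cal K}^\mu{}_\nu=\psi^{-1}\delta^\mu_\nu+\frac12g^{\mu\alpha}\partial_\psi g_{\alpha\nu}$. The Gauss-Codazzi relations read
\begin{equation}
{}^{(5)}R^\mu{}_\nu=\frac{R^\mu{}_\nu[g]}{(H\psi)^2}-\partial_\psi{\cal K}^\mu{}_\nu-{\cal K}{\cal K}^\mu{}_\nu,\quad
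{}^{(5)}R_{\psi\mu}=\nabla_\nu{\cal K}^\nu{}_\mu-\nabla_\mu{\cal K},\quad
{}^{(5)}R_{\psi\psi}=-\partial_\psi{\cal K}-{\cal K}^\mu{}_\nu{\cal K}^\nu{}_\mu .
\end{equation}
Thus a $\psi$-independent $g$ gives a 5D vacuum exactly when $R_{\mu\nu}[g]=3H^2g_{\mu\nu}$. For a perturbation $\delta g_{\mu\nu}=\gamma_{\mu\nu}$ with $\nabla^\mu\gamma_{\mu\nu}=\gamma^\mu{}_\mu=0$, the last two components vanish at linear order. The first gives, for any $m$,
\begin{equation}\label{5d}
\Box\gamma_{\mu\nu}+2R_{\mu\alpha\nu\beta}\gamma^{\alpha\beta}+H^2\psi^{-2}\partial_\psi\big(\psi^4\partial_\psi\gamma_{\mu\nu}\big)=0 .
\end{equation}

\section{Dependence of the 5D tensor fluctuations on the extra coordinate}

Equation (\ref{5d}) separates. The profile $\psi^p$ corresponds to a KK mass $\tilde m^2=-H^2p(p+3)$. For $m=0$ and $\gamma_{ij}=a^2\psi^p\Pi_{ij}$, the 4D equation in conformal time is
\begin{equation}
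\ddot\Pi_{ij}+2\frac{\dot a}{a}\dot\Pi_{ij}-\nabla^2\Pi_{ij}+\tilde m^2a^2\Pi_{ij}=0,
\end{equation}
with Hankel index $\nu_T=(9/4-\tilde m^2/H^2)^{1/2}$. Equation (11) of \cite{source} contains an additional undifferentiated term. That term cannot be present, since a constant $\Pi_{ij}$ is a linear change of the spatial coordinates and must solve the equation. The scale-invariant case $\nu_T=3/2$ is therefore the massless mode, and requires no tuning.

This mode is normalizable when $\psi$ ends on a reflecting boundary. The other KK modes then have $\tilde m^2\ge 9H^2/4$ and, in de Sitter space, decay after horizon exit \cite{GS,LMW}. As in \cite{source}, we quantize the induced mode as a 4D field on the leaf. From now on we consider the $\psi$-independent mode, with Newton constant $G$. It obeys the linearized 4D Einstein equations, in any 4D gauge.

\section{The 4D induced dynamics of gravitational waves on all scales}

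We set $H=1$ and $y=1/R$, so that
\begin{equation}
y^2g=F\,dT^2-\frac{dy^2}{F}+d\Omega^2,\qquad F=1-y^2+2My^3 .
\end{equation}
The roots of $F$ are $y_-<0<y_c<y_b$. We write $\kappa_i=|F'(y_i)|/2$, and note that $\kappa_b>\kappa_c$. The static region is $y_c<y<y_b$ and the expanding region is $0<y<y_c$. The late-time boundary is $y=0$. The tortoise coordinate is the principal value $x={\rm P}\!\int_0^y dy/F$, which tends to $+\infty$ on both sides of $y_c$.

We need the following standard results \cite{RW,Z,MP,Ch,Hui}. For each real spherical harmonic $Y$ with $\ell\ge2$, put
\begin{equation}
L=\ell(\ell+1),\qquad D=L-2+6My,\qquad \omega_*=\frac{L(L-2)}{12M},\qquad W=\omega_*-\frac{6MF}{D}.
\end{equation}
The even ($+$) and odd ($-$) perturbations are described by gauge-invariant fields $\Psi^\pm$ that obey
\begin{equation}\label{master}
(\partial_x^2-\partial_T^2-V_\pm)\Psi^\pm=0,\qquad V_\pm=W^2\pm\partial_xW-\omega_*^2,\qquad V_-=-F\,(L-6My).
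\end{equation}
The canonically normalized fields are $[L(L-2)/64\pi G]^{1/2}\Psi^\pm$, with a factor independent of $M$. In the Regge-Wheeler gauge, with $X_A$ the odd vector harmonic,
\begin{eqnarray}
y^2\gamma^-&=&\Big[y^2\partial_x(\Psi^-/y)\,dT+\frac yF\,\partial_T\Psi^-dy\Big]X_Ad\theta^A,\nonumber\\
y^2\gamma^+&=&\Big[K\,d\Omega^2-H_0\Big(F\,dT^2+\frac{dy^2}{F}\Big)-2H_1dT\,dy\Big]Y,\qquad
K=\frac{\partial_x(D\Psi^+)}{D}+\frac{Ly}{2}\Psi^+,\label{rec}\\
H_0&=&-y\partial_yK+\frac{y^2D}{2F}\Big(K-\frac{Ly}{2}\Psi^+\Big),\qquad
H_1=-\frac yF\,\partial_T\Big(K-\frac{Dy}{2}\Psi^+\Big).\nonumber
\end{eqnarray}
There are no radiative modes with $\ell<2$.

The point $y=0$ is a regular point of (\ref{master}), and $H_0$ and $H_1$ vanish there. The boundary metric is thus
\begin{equation}\label{bdy}
dT^2+d\Omega^2+KY\,d\Omega^2-\Psi^-X_A\,dT\,d\theta^A .
\end{equation}
Its unperturbed part equals $r^{-2}d{\bf x}^2$ with $r=e^{-T}$, for every $M$. The relic tensor $h_{ij}$ is the perturbation of this flat metric modulo diffeomorphisms and Weyl rescalings.

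The form (\ref{bdy}) fixes that freedom completely. Removing the trace-free angular components fixes the angular diffeomorphisms, removing the even $TA$ component fixes the shift of $T$, and removing the $TT$ component fixes the Weyl factor. Hence the observables are $K$ and $\Psi^-$ at $y=0$.

To solve the odd equation for time dependence $e^{-i\omega T}$, $\omega>0$, we write $J=e^{i\omega x}j(y)$. Then
\begin{equation}\label{heun}
(Fj')'+2i\omega j'+(L-6My)j=0 .
\end{equation}
Let $\beta_i=\omega/\kappa_i$. The solution analytic at $y_c$ with $j(y_c)=1$ is a Heun function, as is usual for SdS \cite{STU}. In the notation of \cite{DLMF},
\begin{equation}\label{j}
j=H\!\ell\left(\frac{y_--y_c}{y_b-y_c},\,\frac{3y_c-L/(2M)}{y_b-y_c};\,3,\,-1,\,1-i\beta_c,\,1+i\beta_b;\,\frac{y-y_c}{y_b-y_c}\right).
\end{equation}
It is analytic on $y_-<y<y_b$, so $J$ is defined in both regions. Let $J_b=e^{i\omega x}j_b$, where $j_b$ solves (\ref{heun}) and is analytic at $y_b$ with $j_b(y_b)=1$. The wave that falls into the black hole defines the reflection and transmission amplitudes:
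\begin{equation}\label{scat}
{\sf t}\,\bar J_b=\bar J+{\cal R}J,\qquad {\cal R}=-\frac{{\rm Wr}[\bar J_b,\bar J]}{{\rm Wr}[\bar J_b,J]},\qquad |{\cal R}|^2+|{\sf t}|^2=1 .
\end{equation}
Here a bar denotes complex conjugation and ${\rm Wr}$ is the Wronskian.

The operator $\partial_x+W$ maps odd solutions to even ones \cite{Ch}. Since $W=\omega_*$ on both horizons, the even analogues of these quantities are
\begin{equation}
J^+=\frac{(\partial_x+W)J}{\omega_*+i\omega},\qquad {\cal R}^+=\frac{\omega_*+i\omega}{\omega_*-i\omega}\,{\cal R},\qquad |{\sf t}^+|=|{\sf t}| .
\end{equation}
At $y=0$ we have $K=(\partial_x-W+\omega_*)\Psi^+$ and $\omega_*W=\omega_*^2-L/2$. Using $(\partial_x-W)(\partial_x+W)J=-(\omega^2+\omega_*^2)J$, we obtain
\begin{equation}\label{Kb}
K[J^+]=\frac{\omega_*}{\omega_*+i\omega}\,(J_x-\eta J)\big|_{y=0},\qquad \eta=\frac{\omega^2+L/2}{\omega_*}.
\end{equation}
This is the de Sitter counterpart of the Robin combination known for anti-de Sitter black holes \cite{MPu,Bakas}. We therefore introduce two real linear functionals on solutions of the odd equation,
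\begin{equation}\label{q}
q_-[\Psi]=\Psi\big|_{y=0},\qquad q_+[\Psi]=\frac{(\Psi_x-\eta\Psi)\big|_{y=0}}{\sqrt{1+\omega^2/\omega_*^2}},
\end{equation}
and abbreviate $q_\pm=q_\pm[J]$. These numbers follow from $J=j(0)$ and $J_x=j'(0)+i\omega j(0)$ at $y=0$. Equation (\ref{Kb}) gives $|K|^2=|q_+|^2$ and ${\cal R}^+K^2={\cal R}q_+^2$.

\subsection{The 4D spectrum for an arbitrary mass}

We take the Unruh state of SdS \cite{Unruh,GH,HWZ}. It is the vacuum with respect to the affine parameters of the complete past cosmological horizon and of the past black hole horizon. For $M=0$ it is the Bunch-Davies state.

Three families of modes reach the expanding region. Waves from the static half of the past cosmological horizon arrive as ${\cal R}J$. Waves from the black hole arrive as ${\sf t}J$. Waves from the other half of the past cosmological horizon arrive as $\bar J$, and have negative norm. The canonical odd field in that region is then
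\begin{equation}\label{exp}
\int_0^\infty\frac{d\omega}{\sqrt{4\pi\omega}}\Big[({\cal R}\hat a_\omega+{\sf t}\,\hat b_\omega)J+\hat d^\dagger_\omega\bar J\Big]e^{-i\omega T}+{\rm h.c.}
\end{equation}
The affine parameter is $\mp e^{-\kappa_c(T+x)}$ on the two halves of the horizon. Analyticity in its lower half plane requires positive-frequency modes to combine the $\hat a$ and $\hat d^\dagger$ waves with relative weight $e^{\mp\pi\beta_c}$. The usual Bogoliubov transformation \cite{Unruh} gives, omitting $\delta(\omega-\omega')$,
\begin{equation}
\langle\hat a^\dagger\hat a\rangle=\langle\hat d^\dagger\hat d\rangle=N_c,\qquad
\langle\hat a\hat d\rangle=\frac{1}{2\sinh\pi\beta_c},\qquad
\langle\hat b^\dagger\hat b\rangle=N_b,\qquad N_i=\frac1{e^{2\pi\beta_i}-1}.
\end{equation}
The even field has the same form with $J^+$, ${\cal R}^+$ and ${\sf t}^+$.

We write the two-point function of each canonically normalized boundary observable as $\int\frac{d\omega}{2\pi}e^{-i\omega(T-T')}S^\pm(|\omega|)$. Inserting (\ref{exp}) and using (\ref{scat}), we find
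\begin{equation}\label{exact}
S^\pm=\frac1{2\omega}\left[A\,|q_\pm|^2+\frac{{\rm Re}({\cal R}q_\pm^2)}{\sinh\pi\beta_c}\right],\qquad
A=\coth\pi\beta_c+|{\sf t}|^2(N_b-N_c).
\end{equation}

A second form will be useful. Near $y_c$ one has $J\propto|y-y_c|^{-i\beta_c/2}$. The continuations of $\bar J+{\cal R}J$ to $y<y_c$, through the upper and lower half planes respectively, are thus
\[
\Phi=e^{\pi\beta_c/2}{\cal R}J+e^{-\pi\beta_c/2}\bar J,\qquad
\Phi^\flat=e^{-\pi\beta_c/2}{\cal R}J+e^{\pi\beta_c/2}\bar J .
\]
In terms of them (\ref{exact}) reads
\begin{equation}\label{exact2}
S^\pm=\frac{|q_\pm[\Phi]|^2+|q_\pm[\Phi^\flat]|^2}{8\omega\sinh\pi\beta_c}+\frac{|{\sf t}|^2(2N_b+1)}{4\omega}|q_\pm|^2 .
\end{equation}
Since $V_->0$ in the static region, there is no zero-frequency resonance. Hence ${\sf t}$, ${\cal R}+1$, $\Phi$ and $\Phi^\flat$ are $O(\omega)$, and $S^\pm$ stays bounded as $\omega\to0$.

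We also have the identities
\begin{equation}\label{ids}
{\cal R}\,\overline{\Phi^\flat}=\Phi-|{\sf t}|^2e^{-\pi\beta_c/2}\bar J,\qquad
{\rm Im}(\bar\Phi\Phi_x)=2\omega\sinh\pi\beta_c-\omega|{\sf t}|^2e^{\pi\beta_c}.
\end{equation}
For ${\sf t}=0$ they reduce (\ref{exact2}) to $S^\pm=|q_\pm[\Phi]|^2/[2\,{\rm Im}(\bar\Phi\Phi_x)]$. This is the situation at $M=0$, where $\Phi$ is the Legendre function $Q_\ell^{i\omega}(y)$, regular at $R=0$. Its logarithmic derivative at $y=0$ is $iZ$, with \cite{DLMF}
\begin{equation}
Z=2\left|\frac{\Gamma\big(\frac{\ell+2+i\omega}{2}\big)}{\Gamma\big(\frac{\ell+1+i\omega}{2}\big)}\right|^2 .
\end{equation}
So $S^-=1/(2Z)$ and $S^+=Z/2$ in de Sitter space. The ratios to these values are the transfer functions
\begin{equation}\label{T}
{\cal T}^-_\ell(\omega)=2Z\,S^-,\qquad {\cal T}^+_\ell(\omega)=2S^+/Z .
\end{equation}

It remains to return to comoving momenta. We write $h_{ij}=(2\pi)^{-3/2}\int d^3k\,e^{i{\bf k}\cdot{\bf x}}h_{ij}({\bf k})$ and expand $h_{ij}({\bf k})$ in orthonormal TT harmonics of $\hat{\bf k}$, with coefficients $h^\pm_{\ell n}(k)$. A profile $k^3h^\pm_{\ell n}\propto k^{-i\omega}$ has the same parity, angular momentum and dilatation weight as a mode $e^{-i\omega T}$ of (\ref{bdy}).

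We saw that there is only one such mode up to gauge. The two amplitudes are therefore proportional. The factor involves only the boundary geometry and does not depend on $M$. It is fixed by the Bunch-Davies power $16\pi GH^2/k^3$ per polarization at $M=0$. Restoring $H$, we arrive at
\begin{equation}\label{corr}
\big\langle h^p_{\ell n}(k)\,h^{p'}_{\ell'n'}(k')^\dagger\big\rangle=\delta^{pp'}\delta_{\ell\ell'}\delta_{nn'}\,\frac{16\pi GH^2}{(kk')^3}\int_{-\infty}^{\infty}\frac{d\omega}{2\pi}\Big(\frac{k}{k'}\Big)^{i\omega}{\cal T}^p_\ell(|\omega|).
\end{equation}
This is the exact spectrum for all $0<M<1/\sqrt{27}$. The integral depends only on $k/k'$, so the correlator is exactly invariant under dilatations about the black hole. The mass produces inhomogeneity and polarization, but no tilt.

The two parities obey an uncertainty relation. Write ${\cal R}=|{\cal R}|e^{2i\varphi}$, $e^{i\varphi}J=J_1+iJ_2$ with $J_{1,2}$ real, and $B=|{\cal R}|/\sinh\pi\beta_c$. Then
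\[
2\omega S^\pm=(A+B)\,q_\pm[J_1]^2+(A-B)\,q_\pm[J_2]^2 .
\]
Lagrange's identity and $J_1\partial_xJ_2-J_2\partial_xJ_1=\omega$ give
\begin{equation}\label{unc}
{\cal T}^+_\ell{\cal T}^-_\ell\ \ge\ \frac{A^2-B^2}{1+\omega^2/\omega_*^2}\ \ge\ \frac{1}{1+\omega^2/\omega_*^2},
\end{equation}
where the last step uses $N_b\ge N_c$. In particular, no black hole can suppress both parities of a multipole as $\omega\to0$.

In both limits considered below, $S^\pm$ reduces to $|q_\pm[\Psi]|^2/[2\,{\rm Im}(\bar\Psi\Psi_x)]$ for a single solution $\Psi$. With $z=\Psi_x/\Psi|_{y=0}$, this means
\begin{equation}\label{pure}
{\cal T}^-=\frac{Z}{{\rm Im}\,z},\qquad
{\cal T}^+=\frac{|z-\eta|^2}{(1+\omega^2/\omega_*^2)\,Z\,{\rm Im}\,z}.
\end{equation}

\subsection{The 4D spectrum on cosmological scales}

Let $\rho^2=\omega^2+L$ and $\alpha=L/\rho^2$. We take $\rho\to\infty$ at any fixed $M$, with $\alpha$ in a closed subinterval of $(0,1)$. Then $A-1$ and $1/\sinh\pi\beta_c$ are exponentially small, so (\ref{pure}) holds with $\Psi=J$ up to exponentially small terms. The function $z(x)=J_x/J$ obeys
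\begin{equation}\label{ric}
z_x+z^2+Q=0,\qquad Q/\rho^2=1+\alpha(F-1)-6MyF/\rho^2 .
\end{equation}
On $0\le x<\infty$, $Q/\rho^2$ is smooth and bounded below by $1-\alpha$. It approaches its limit exponentially, together with all its derivatives. The Liouville-Green theorem \cite{Olver} then shows that the formal solution of (\ref{ric}) that starts with $i\sqrt Q$ is a uniform asymptotic expansion of $z$.

After rescaling $x$ and $y$ by $1/\rho$, the only small parameters in (\ref{ric}) are $\rho^{-2}$ and $\lambda=M/\rho^3$. Hence $z(0)/\rho$ is a formal power series in both. The symmetry $(x,y,M)\to(-x,-y,-M)$ makes its imaginary part even in $\lambda$ and its real part odd. The terms without $\lambda$ are those of $iZ/\rho$.

For the leading terms in $\lambda$ we may therefore drop $y^2$ from $F$. Integrating $dy/dx=1+2My^3$ gives
\[
F=1+2Mx^3+3M^2x^6+\dots,\qquad yF=x+\tfrac52Mx^4+\dots
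\]
With $x=i\sigma/(2\rho)$ and $z=i\rho\zeta$, Eq.~(\ref{ric}) becomes
\begin{equation}
\zeta^2-2\zeta_\sigma=1-i\lambda\Big(3\sigma+\frac{\alpha\sigma^3}{4}\Big)-\lambda^2\Big(\frac{15\sigma^4}{16}+\frac{3\alpha\sigma^6}{64}\Big)+\dots
\end{equation}
We put $\zeta=1-\frac i2\lambda\zeta_1+\lambda^2\zeta_2$. The polynomial solution of $P-P'=P_0$ has $P(0)=\int_0^\infty e^{-\sigma}P_0\,d\sigma$, and so
\begin{eqnarray}
\zeta_1&=&3(\sigma+1)+\frac\alpha4(\sigma^3+3\sigma^2+6\sigma+6),\qquad
\int_0^\infty e^{-\sigma}\zeta_1^2\,d\sigma=45+126\alpha+\frac{621}{4}\alpha^2,\nonumber\\
\zeta_2(0)&=&\frac12\int_0^\infty e^{-\sigma}\Big(\frac{\zeta_1^2}{4}-\frac{15\sigma^4}{16}-\frac{3\alpha\sigma^6}{64}\Big)d\sigma=-\frac{45}{8}-\frac98\alpha+\frac{621}{32}\alpha^2 .
\end{eqnarray}
It follows that
\begin{equation}\label{zfar}
\frac{{\rm Re}\,z}{\rho}=\frac34(2+\alpha)\lambda+O(\rho^{-5}),\qquad
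\frac{{\rm Im}\,z}{Z}=1+\zeta_2(0)\lambda^2+O(\rho^{-8}).
\end{equation}
For the even parity we also need, to leading order, $\eta/\rho=6\lambda(2-\alpha)/\alpha^2$ and $\omega^2/\omega_*^2=144\lambda^2(1-\alpha)/\alpha^4$. The poles in $\alpha$ cancel in the combination that enters (\ref{pure}):
\begin{equation}
\frac{({\rm Re}\,z-\eta)^2}{\rho^2}-\frac{\omega^2}{\omega_*^2}=\Big[9+\frac9{16}(2+\alpha)^2\Big]\lambda^2+O(\rho^{-8}).
\end{equation}

A wave packet with momentum ${\bf k}$ at comoving position ${\bf x}$ has $\omega\simeq|{\bf k}\cdot{\bf x}|$ and $\sqrt L\simeq|{\bf k}\times{\bf x}|$. Thus $\rho=kr$ and $\alpha=\sin^2\vartheta$, where $\vartheta$ is the angle between ${\bf k}$ and ${\bf x}$. If $R_*=kr/H$ is its distance from the black hole at horizon exit, then $\lambda=(R_{ga}/R_*)^3$. Collecting the results, we obtain
\begin{equation}\label{far}
{\cal T}^\pm=1+\frac9{32}\Big[20+4\sin^2\vartheta+(1\pm70)\sin^4\vartheta\Big]\Big(\frac{R_{ga}}{R_*}\Big)^6+O\big((kr)^{-8}\big).
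\end{equation}
No expansion in the mass has been made. The $+$ polarization is the one that is symmetric under reflection in the plane of ${\bf k}$ and ${\bf x}$.

The polarization-averaged correction is positive, and the angular mean of its coefficient is $261/40$. The degree of linear polarization is $\frac{315}{16}\sin^4\vartheta\,(R_{ga}/R_*)^6$. The two parities agree as $\vartheta\to0$ and their difference starts at $\sin^4\vartheta$, as axial symmetry requires for helicity two.

\subsection{The 4D spectrum for a light black hole}

We now fix $\ell\ge2$ and $\omega>0$, and let $M\to0$. This covers the modes that leave the horizon close to the black hole. The function $\chi=F^{1/2}\Phi$ obeys $\chi''+U\chi=0$, with
\begin{equation}
U=\frac{\omega^2+F'^2/4}{F^2}+\frac{L+1-12My}{F}.
\end{equation}
Since $F(0)=1$ and $F'(0)=0$, we have $z=\chi'/\chi$ at $y=0$.

We use the method of comparison equations \cite{Olver}. Other small-mass expansions of SdS perturbations are given in \cite{AABGT}. Our comparison equation is $\Xi''+U_h\Xi=0$, with
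\begin{equation}
U_h(w)=\frac{2+\beta_c^2(1+w)+\beta_-^2(1-w)}{2(1-w^2)^2}+\frac{\nu(\nu+1)}{1-w^2},\qquad \nu(\nu+1)=L+\nu_2M^2,
\end{equation}
where $\nu\to\ell$ as $M\to0$. Its solution that decays in the upper half plane is
\begin{equation}\label{Xi}
\Xi=(w+1)^{-\nu}\Big(\frac{w-1}{w+1}\Big)^{\frac{1+i\beta_c}{2}}
{}_2F_1\Big(\nu+1+i\frac{\beta_c+\beta_-}{2},\,\nu+1+i\frac{\beta_c-\beta_-}{2};\,2\nu+2;\,\frac{2}{1+w}\Big).
\end{equation}
On the real axis we take the limit from above. Now let
\begin{equation}
w(y)=y+M(c_0+c_2y^2)+M^2(d_1y+d_3y^3)+e_0+e_1y .
\end{equation}
Then $\tilde\chi=w'^{-1/2}\,\Xi(w)$ solves $\tilde\chi''+\tilde U\tilde\chi=0$, where $\tilde U=w'^2U_h(w)+\frac12\{w,y\}$ and the braces denote the Schwarzian derivative.

We impose $w(y_c)=1$ and $w(y_-)=-1$. Since $y_c=1+M+\frac52M^2+\dots$ and $y_-(M)=-y_c(-M)$, this is achieved with
\begin{equation}\label{c0}
c_0=-1-c_2,\qquad d_1=-\tfrac52-2c_2-d_3,
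\end{equation}
and real $e_0=O(M^3)$, $e_1=O(M^4)$. The double poles of $U$ and $\tilde U$ at $y_c$ and $y_-$ then agree. Consequently each Taylor coefficient in $M$ of $(y-y_c)(y-y_-)(U-\tilde U)$ is a polynomial in $y$.

By the reflection symmetry and the behavior at large $y$, the coefficient of $M$ is a multiple of $y$, and that of $M^2$ is even and at most quadratic. Both vanish if $U$ and $\tilde U$ have the same terms $M/y$, $M^2$ and $M^2/y^2$ at large $y$. Using $\beta_c^2-\beta_-^2=8M\omega^2+O(M^3)$, these three conditions are
\begin{eqnarray}
-2(L-4)&=&-2Lc_2,\nonumber\\
17-4L&=&-L(4d_3-c_2^2)+3(d_3-c_2^2),\\
12\omega^2-12L+30&=&-\nu_2+2Lc_0c_2+4\omega^2c_2+2(1+\omega^2-L)(d_3-c_2^2).\nonumber
\end{eqnarray}
Their solution is
\begin{equation}\label{coef}
c_2=1-\frac4L,\qquad d_3=\frac{5L^3-28L^2+40L-48}{L^2(4L-3)},\qquad
\nu_2=\frac{30L^2(L-2)-2(15L^2+13L+24)\,\omega^2}{L(4L-3)} .
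\end{equation}
On the segment $y=is$, $0\le s\le s_1=\delta/M$, with $\delta$ small and fixed, we are left with
\begin{equation}\label{rem}
U-\tilde U=M^3u_3(y)+O\big(M^4(1+s)^2\big),
\end{equation}
where $u_3$ is odd, real on the real axis, and $O(1+s)$.

To show that $\tilde\chi$ approximates the physical solution, we start at the black hole. In the variable $\xi=2My$, and up to a phase, $\bar J_b$ tends as $M\to0$ to the static solution regular at the horizon. That solution is proportional to $\xi^{-3}\,{}_2F_1(2-\ell,\ell+3;5;1/\xi)$, a polynomial of degree $\ell+1$ in $1/\xi$. The convergence is uniform near $\xi=2i\delta$, where the limit does not vanish.

Hence $v=-\partial_s\ln\chi$ satisfies $s_1v(s_1)=\ell+O(\delta)$ for small $M$. The same is true for $\tilde\chi$, by (\ref{Xi}).

Next we carry this information to $y=0$. Let $U_0$, $\chi_0$ and $v_0$ be the corresponding quantities at $M=0$. Since $U_0(is)>0$ and $\chi_0\sim s^{-\ell}$, the function $v_0$ is real and $v_0\ge c/(1+s)$ for some $c>0$. Moreover $|U-U_0|\le CM/(1+s)$ on the segment. The Riccati equation $v_s=v^2-U$ gives, for $\Delta=v-v_0$,
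\begin{equation}
\partial_s|\Delta|\ge(2v_0-|\Delta|)\,|\Delta|-\frac{CM}{1+s}.
\end{equation}
Choose $C'>C/c$ such that $|\Delta(s_1)|<C'M$, and then $\delta$ such that $C'M(1+s_1)<c$. The right side is positive wherever $|\Delta|=C'M$. So $|\Delta|$ cannot reach that value as $s$ decreases from $s_1$.

The same argument applies to $\tilde\chi$. Normalizing all three functions to one at $y=0$, we conclude that both $\chi$ and $\tilde\chi$ equal $\chi_0e^{O(Ms)}$ on the segment. Green's identity now gives
\begin{equation}\label{green}
z-\tilde\chi'(0)=\big[\chi'\tilde\chi-\chi\tilde\chi'\big]_{y=is_1}+\int_0^{is_1}(U-\tilde U)\chi\tilde\chi\,dy
=iM^3\!\int_0^\infty u_3(is)\,\chi_0^2\,ds+O(M^4).
\end{equation}
Here the boundary term is $O(M^{2\ell+1})$, and the integrals converge because $\ell\ge2$.

The $M^3$ term in (\ref{green}) is real. The terms of order $M^3$ in $\tilde\chi'(0)$ that come from $e_0$ and from expanding $w''/2w'$ are also real. Since ${\rm Re}\,z-\eta=O(M)$, all of them affect (\ref{pure}) only at order $M^4$.

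Finally we bound the Hawking flux. The estimate of $\chi$ implies $|\Phi(is_1)/\Phi(0)|=O(M^{\ell+1})$. Also $\Phi(0)$ is bounded, because $|{\cal R}|\le1$, while $|\Phi(is_1)/{\sf t}|$ is bounded below. Therefore ${\sf t}=O(M^{\ell+1})$. As $N_b=O(1/M)$, Eqs.~(\ref{exact2}) and (\ref{ids}) show that (\ref{pure}) holds with $\Psi=\Phi$ up to $O(M^{2\ell+1})$.

We have thus shown that ${\cal T}^\pm_\ell(\omega)$ is given by (\ref{pure}), with error $O(M^4)$, on setting
\begin{equation}\label{light}
z=(1+d_1M^2)\,\frac{\Xi'(c_0M)}{\Xi(c_0M)}-c_2M ,
\end{equation}
with the coefficients (\ref{c0}) and (\ref{coef}). Under $M\to-M$ we have $\beta_c\leftrightarrow\beta_-$, $z\to-\bar z$ and $\eta\to-\eta$, which leaves (\ref{pure}) unchanged. The spectrum therefore contains no term of order $M$ or $M^3$.

The coefficient of $M^2$ is especially simple as $\omega\to0$, where $\Xi\propto\sqrt{w^2-1}\,Q_\nu(w)$. Expanding about $w=0$ by means of the Riccati equation, we find
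\begin{equation}\label{zero}
{\rm Re}\,z\simeq M\big[c_0(Z^2-L-1)-c_2\big],\qquad
\frac{{\rm Im}\,z}{Z}\simeq1+M^2\Big[d_1-c_0^2(Z^2-L-1)+\frac{\nu_2\,\partial_\ell\ln Z}{2\ell+1}\Big].
\end{equation}
For the quadrupole, $Z=8/\pi$ and $\partial_\ell\ln Z=2\ln2-1$. This gives ${\cal T}_2^-\simeq1-0.049M^2$ and ${\cal T}_2^+\simeq1+0.252M^2$, in accord with (\ref{unc}).

There are two independent checks. First, the $\omega^2$ term in $\nu$ is the known renormalized angular momentum of the Schwarzschild problem \cite{MST}. For $\ell=2$ it equals $-\frac{107}{210}(2M\omega)^2$.

Second, we can insert in (\ref{zero}) the Stirling expansion
\[
Z^2=L+\frac12-\frac1{8L}+\frac5{16L^2}-\frac{181}{128L^3}+\dots
\]
The orders $L^0$, $L^{-1}$ and $L^{-2}$ cancel in the second bracket of (\ref{zero}). What remains is ${\rm Re}\,z\simeq9M/(4L)$ and ${\rm Im}\,z/Z\simeq1+405M^2/(32L^3)$. These are exactly the values of (\ref{zfar}) at $\alpha=1$, which were obtained by a different method.

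\section{Final comments}

We have calculated the relic gravitational wave spectrum of the 5D repulsive gravity model for an arbitrary central mass. Equations (\ref{exact})--(\ref{corr}) hold on astrophysical and cosmological scales alike, and include the gravitons reflected and emitted by the black hole. The flat spectrum sought in \cite{source} is recovered without tuning as the first term of (\ref{far}). The second term shows that $R_{ga}$ sets the size of the deviation from it. Since the massless mode obeys the 4D Einstein equations, the results also apply to a black hole present during inflation in general relativity.

The absence of a term linear in the mass agrees with the scalar results of \cite{CNW,FKR}, but not with the linear terms in the tensor calculation of \cite{FKR}. Terms of that kind arise there from conformal-time integrals $\int d\tau/\tau$. In the gauge-invariant equations the late-time boundary is a regular point, and no such logarithm occurs. We have not traced the difference to a particular vertex of that calculation.

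Our calculation is linear in the perturbations and assumes the Unruh state, with $m$ and $H$ constant. It does not include slow-roll corrections, evaporation or the massive KK modes. Spherically symmetric massive modes can render black strings with SdS slices unstable \cite{HK}. They do not mix with the modes studied here at linear order, but a complete 5D scenario must control them.

\end{document}
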